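\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark} \newtheorem*{example}{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}

\title[An elementary bound on number fields]{An elementary proof of the Lemke Oliver--Thorne bound on number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

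\begin{document}

\begin{abstract}
Lemke Oliver and Thorne showed that there are $O_n(X^{c(\log n)^2})$ number fields of degree $n$ and absolute discriminant at most $X$. We give a short proof, with no loss in their values of $c$, that uses no algebraic geometry. The Alexander--Hirschowitz theorem is replaced by the pigeonhole principle and a block diagonal determinant.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $X \geq 1$, write $N_n(X)$ for the number of isomorphism classes of number fields $K$ with $[K:\QQ]=n$ and $|\Disc(K)| \leq X$. (Counting subfields of $\overline{\QQ}$ instead changes this by a factor of at most $n$.) A bound $N_n(X) \ll_n X^{\theta}$ was proved with $\theta=(n+2)/4$ by Schmidt \cite{Schmidt}, with $\theta=\exp(O(\sqrt{\log n}))$ by Ellenberg and Venkatesh \cite{EV}, with $\theta=O((\log n)^3)$ by Couveignes \cite{Couveignes}, and with $\theta=O((\log n)^2)$ by Lemke Oliver and Thorne \cite{LOT}.

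This note gives a simpler proof of the last of these results.

\begin{theorem}\label{thm:main}
For all $n \geq 6$ we have $N_n(X) \ll_n X^{c(\log n)^2}$ with $c=25/16=1.5625$. Any fixed $c' > 1/(4(\log 2)^2)$ may replace $c$ once $n$ is sufficiently large in terms of $c'$.
\end{theorem}

This is \cite[Theorem 1.1]{LOT}, which has $c=1.564$. The proof there rests on the interpolation theorem of Alexander and Hirschowitz \cite{AH}. It also uses the theorem on dimensions of fibers, B\'ezout's theorem, Schmidt's bound, and a numerical computation for all $n<e^{12}$. We need none of these. Beyond linear algebra and the first facts about number fields, we quote only the inverse function theorem and the existence of reduced lattice bases. Section \ref{sec:setup} explains which ideas are inherited from earlier work.

We deduce Theorem \ref{thm:main} from the following estimate, with the help of a table of five rows for small $n$.

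\begin{theorem}\label{thm:flexible}
Let $n \geq 2$ and $r,d \geq 1$ be integers with $\binom{d+r}{r} \geq rn$. Then
\[
N_n(X) \ll_{n,r,d} X^{E(r,d)}, \qquad \text{where} \quad E(r,d) := r+\frac{r^2d}{r+1}.
\]
\end{theorem}

The argument of \cite{LOT} has been extended to arbitrary base fields by Lee \cite{Lee} and by Lemke Oliver \cite{LO}, who also lowers $c$ to $1.487$. Over $\QQ$, a longer table gives $c=1.48$ in Theorem \ref{thm:main}; see Section \ref{sec:scope}. For small $n$, better exponents than ours may be found in \cite{Schmidt, AGH, BSW, LO}.

\section{Setup for the proof}\label{sec:setup}

Let $K$ be a number field of degree $n$ with $s$ complex places. Number its embeddings $\sigma_1,\dots,\sigma_n$ into $\CC$ so that the conjugate pairs come first. They identify $K$ with a subset of the real vector space
\[
V_s := \{ z \in \CC^n : z_{2i}=\overline{z_{2i-1}} \text{ for } i \leq s, \ \ z_i \in \RR \text{ for } i>2s\}.
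\]
With respect to the usual norm $\|\cdot\|$ on $\CC^n$, the ring of integers $\OK$ is a lattice in $V_s$ of covolume $|\Disc(K)|^{1/2}$.

Schmidt describes a field by the minimal polynomial of a small integer in it. Ellenberg and Venkatesh instead take several small integers $\alpha_1,\dots,\alpha_r$ and record the \emph{mixed traces} $\Tr_{K/\QQ}(\alpha_1^{u_1}\cdots\alpha_r^{u_r})$. These rational integers are the values at $(\alpha_1,\dots,\alpha_r) \in (\CC^n)^r$ of the polynomials
\[
\Tr_{\bu}(\bx) := \sum_{i=1}^n x_{1,i}^{u_1}\cdots x_{r,i}^{u_r}, \qquad \bu \in \ZZ_{\geq 0}^r.
\]
Lemke Oliver and Thorne observed that any $rn$ of these polynomials will do, provided that their Jacobian determinant is not identically zero. We adopt this framework, but carry out both of its steps differently.

One step is to find such polynomials of low degree. This is where \cite{LOT}, following Couveignes, appeals to Alexander--Hirschowitz. We construct them directly in Section \ref{sec:jacobian}.

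The other step is to recover $K$ from the traces. In \cite{LOT} this is done by bounding the size of a generic fiber of the trace map, and then finding a small tuple of integers off an exceptional hypersurface. We use only a single ball on which the trace map is injective. By homogeneity, the ball can be dilated until it meets $\OK^r$ for all the fields being counted.

\begin{lemma}\label{lem:ball}
Let $F\colon (\CC^n)^r \to \CC^{rn}$ be a map whose components are homogeneous polynomials and whose Jacobian determinant $J$ is not identically zero. For each $s$, there is an open ball $B \subset (\CC^n)^r$, centered at a point of $V_s^r$, with the following properties for all $T>0$: the map $F$ is injective on $TB$, and the coordinates $x_{1,1},\dots,x_{1,n}$ of each $\bx \in TB$ are distinct.
\end{lemma}

\begin{proof}
A real basis of $V_s$ is a complex basis of $\CC^n$, so no nonzero polynomial vanishes on all of $V_s^r$. Choose a point of $V_s^r$ at which $J(\bx)\prod_{i<j}(x_{1,i}-x_{1,j}) \neq 0$. By the inverse function theorem and continuity, a small ball about this point has both properties for $T=1$. Homogeneity gives them for all $T>0$.
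\end{proof}

\section{The Jacobian of the mixed traces}\label{sec:jacobian}

Let $\be_1,\dots,\be_r$ be the standard basis of $\ZZ^r$. The \emph{degree} of $\bv \in \ZZ^r$ is the signed sum $\deg \bv := v_1+\dots+v_r$. Call a set $A \subset \ZZ_{\geq 0}^r$ \emph{separated} if the vectors $\ba+\be_j$, for $\ba \in A$ and $1 \leq j \leq r$, are pairwise distinct. The Jacobian of the traces $\Tr_{\ba+\be_j}$ has a repeated row unless $A$ is separated. We show that this is the only obstruction.

The proof is an explicit instance of the tropical method by which Draisma \cite[\S 3]{Draisma} bounds the dimensions of secant varieties in terms of Voronoi cells. Combinatorial packings had been used for such bounds before, for example in \cite{CGG}. No result from these papers is needed.

\begin{lemma}\label{lem:jacobian}
If $A \subset \ZZ_{\geq 0}^r$ is separated and has $n$ elements, then the Jacobian determinant of the $rn$ polynomials $\Tr_{\ba+\be_j}$, for $\ba \in A$ and $1 \leq j \leq r$, is not identically zero.
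\end{lemma}

\begin{proof}
For $\bv \in \ZZ^r$, put
\[
q(\bv) := \sum_{\ell=1}^r v_\ell(v_\ell-1) + (\deg \bv-1)^2.
\]
Every term is nonnegative, so $q(\bv) \geq 0$, with equality exactly when $\bv \in \{\be_1,\dots,\be_r\}$. Expanding gives
\begin{equation}\label{eq:expand}
q(\bu-\bb) = q(\bu) + \big(q(-\bb)-1\big) - 2\sum_{\ell=1}^r u_\ell(b_\ell+\deg \bb).
\end{equation}

Label the $n$ coordinates of $\CC^n$ by the elements $\bb \in A$, so that the variables are $x_{k,\bb}$. Multiply each column of the Jacobian matrix by its variable. The entry in row $\bu=\ba+\be_j$ and column $(k,\bb)$ is then
\[
x_{k,\bb}\frac{\partial \Tr_{\bu}}{\partial x_{k,\bb}} = u_k \prod_{\ell=1}^r x_{\ell,\bb}^{u_\ell}.
\]
Now substitute $x_{\ell,\bb}=t^{-2(b_\ell+\deg \bb)}$ with $t>0$, multiply row $\bu$ by $t^{q(\bu)}$, and multiply column $(k,\bb)$ by $t^{q(-\bb)-1}$. By \eqref{eq:expand}, the entry becomes
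\begin{equation}\label{eq:entry}
u_k\, t^{q(\bu-\bb)}.
\end{equation}
Since $A$ is separated, $\bu-\bb=\ba+\be_j-\bb$ is a standard basis vector if and only if $\bb=\ba$. As $t \to 0$, the matrix therefore tends to a block diagonal matrix with one block $(\delta_{jk}+a_k)_{1 \leq j,k \leq r}$ for each $\ba \in A$. This block is the identity plus a matrix of rank at most one and trace $\deg \ba$, so its determinant is $1+\deg \ba \neq 0$. Hence the Jacobian determinant is nonzero at our point when $t$ is small.
\end{proof}

\begin{example}
Take $r=2$ and $A=\{(0,0),(1,0),(0,2)\}$, which corresponds to the traces of $\alpha,\beta,\alpha^2,\alpha\beta,\alpha\beta^2,\beta^3$ in a cubic field. The matrix \eqref{eq:entry} is
\[
\left[\begin{array}{cc|cc|cc}
1 & 0 & t & 0 & t^{10} & 0\\
0 & 1 & 0 & t^3 & 0 & t^6\\ \hline
2t^3 & 0 & 2 & 0 & 2t^9 & 0\\
t & t & 1 & 1 & t^3 & t^3\\ \hline
t^6 & 2t^6 & t^3 & 2t^3 & 1 & 2\\
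0 & 3t^{10} & 0 & 3t^9 & 0 & 3
\end{array}\right],
\]
and its determinant at $t=0$ is $1\cdot 2\cdot 3$.
\end{example}

It remains to find a separated set of small mean degree. Separated sets within a single degree were studied by Geramita, Gregory, and Roberts \cite{GGR}; their largest size is known as the spreading number. The coloring below is a standard checksum from coding theory, as in the work of Graham and Sloane \cite{GS}.

\begin{lemma}\label{lem:separated}
If $\binom{d+r}{r} \geq rn$, then there is a separated set $A \subset \ZZ_{\geq 0}^r$ with $n$ elements whose mean degree is at most $rd/(r+1)$.
\end{lemma}

\begin{proof}
Let $S$ consist of the $\binom{d+r}{r}$ vectors $\ba \in \ZZ_{\geq 0}^r$ of degree at most $d$. The $r+1$ quantities $a_1,\dots,a_r,d-\deg \ba$ sum to $d$, and by symmetry they have the same mean over $S$. So the mean degree of $S$ is $rd/(r+1)$.

Color $\ba$ by $a_1+2a_2+\dots+ra_r \bmod r$, and form $S' \subseteq S$ by keeping one largest color class in each degree. Suppose that $\ba+\be_j=\bb+\be_k$ with $\ba,\bb \in S'$. Then $\ba$ and $\bb$ have the same degree, and hence the same color. Thus $j \equiv k \pmod r$, which forces $j=k$ and $\ba=\bb$. So $S'$ is separated.

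List $S$ in order of degree, and do the same for $S'$ with each element written $r$ times in a row. In every degree the second list has at least as many entries as the first. So for each $m \leq rn$ it has an $m$th entry, of degree at most that of the $m$th entry of the first list. Let $A$ consist of the first $n$ distinct elements of the second list. Its mean degree is at most that of the first $rn$ elements of $S$, which is at most that of $S$.
\end{proof}

\section{Bounds on the number of fields}\label{sec:bounds}

To know how far to dilate the ball, we need the following bound of Bhargava, Shankar, Taniguchi, Thorne, Tsimerman, and Zhao \cite[Theorem 3.1]{BSTTTZ}, which is also used in \cite{LOT}. We include a proof by a standard duality argument (compare \cite{BF}). It relies on Hermite's theorem that a lattice of covolume $\Delta$ in an $n$-dimensional Euclidean space has a basis whose lengths have product $O_n(\Delta)$; see, for instance, \cite[\S 1]{LLL}.

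\begin{lemma}\label{lem:basis}
Let $K$ be a number field of degree $n$, and let $D=|\Disc(K)|$. Then $\OK$ has a $\ZZ$-basis $\beta_1,\dots,\beta_n$ with $\|\beta_j\| \ll_n D^{1/n}$ for all $j$.
\end{lemma}

\begin{proof}
Choose a basis with $\prod_i \|\beta_i\| \ll_n D^{1/2}$, and let $M=(\sigma_k(\beta_i))_{i,k}$, so that $|\det M|=D^{1/2}$. Fix $j$, and define $\gamma \in K^\times$ by $\Tr_{K/\QQ}(\beta_i\gamma)=\delta_{ij}$ for all $i$. The numbers $\sigma_k(\gamma)$ form the $j$th column of $M^{-1}$, so Cramer's rule and Hadamard's inequality give
\[
|\sigma_k(\gamma)| \leq D^{-1/2}\prod_{i \neq j}\|\beta_i\| \ll_n \|\beta_j\|^{-1}.
\]
The nonsingular matrix $M \operatorname{diag}(\sigma_1(\gamma),\dots,\sigma_n(\gamma)) M^{\mathsf T}$ has entries $\Tr_{K/\QQ}(\beta_h\beta_i\gamma)$, which are integers because $\beta_h\beta_i \in \OK$. Taking determinants, we get
\[
1 \leq D\prod_{k=1}^n |\sigma_k(\gamma)| \ll_n D\,\|\beta_j\|^{-n}. \qedhere
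\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexible}]
Constants in this proof may depend on $n$, $r$, and $d$. It suffices to count the fields with a given number $s$ of complex places. Take $A$ from Lemma \ref{lem:separated}, and let $F$ be the map with components $\Tr_{\ba+\be_j}$, for $\ba \in A$ and $1 \leq j \leq r$. By Lemma \ref{lem:jacobian}, we may apply Lemma \ref{lem:ball} to obtain a ball $B$ with center $\bz \in V_s^r$. These choices do not depend on $X$ or on any field.

Put $T=CX^{1/n}$ for a constant $C \geq 1$, and let $K$ be one of the fields being counted. Rounding coordinates in the basis of Lemma \ref{lem:basis}, we find a tuple $\alpha=(\alpha_1,\dots,\alpha_r) \in \OK^r$ within distance $O(X^{1/n})$ of $T\bz$, where the implied constant does not depend on $C$. We can therefore fix $C$, independently of $K$ and $X$, so that $\alpha \in TB$.

Because $F$ is injective on $TB$, the vector $F(\alpha) \in \ZZ^{rn}$ determines the point $\alpha \in (\CC^n)^r$. This point in turn determines $K$, since the numbers $\sigma_i(\alpha_1)$ are distinct and so $K \simeq \QQ(\sigma_1(\alpha_1))$. Finally, $\Tr_{\ba+\be_j}(\alpha) \ll T^{1+\deg \ba}$, so the number of possibilities for $F(\alpha)$ is
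\[
\ll \prod_{\ba \in A} T^{r(1+\deg \ba)} \leq T^{rn\left(1+\frac{rd}{r+1}\right)} \ll X^{E(r,d)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m_k=\frac1k\binom{2k}{k}$ for $k \geq 1$. The ratios
\[
\frac{m_{k+1}}{m_k}=\frac{2k}{k+1}\cdot\frac{2k+1}{k+1}
\]
increase from $3/2$ to the limit $4$. Let $r$ be least with $m_r \geq n$. Theorem \ref{thm:flexible} applies with $d=r$, and gives the exponent
\[
E(r,r)=r^2+\frac{r}{r+1}<r^2+1.
\]
As $n \to \infty$ we have $r \sim \log n/\log 4$, which proves the assertion about $c'$.

The same choice gives $c=25/16$ whenever $n>m_8=1608.75$. Indeed, we then have $r \geq 9$. Since $m_8>e^{7.3}$ and $m_9/m_8=272/81>e$, it follows that
\begin{equation}\label{eq:tail}
\log n > \log m_{r-1} > r-1.7.
\end{equation}
Hence $\frac54\log n > r+\frac18$, and so $\frac{25}{16}(\log n)^2 > r^2+1$.

For $6 \leq n \leq 42$, take $r=1$ and $d=n-1$, so that $E(r,d)=(n+1)/2$. The inequality $(n+1)/2 \leq \frac{25}{16}(\log n)^2$ holds at $n=6$ and at $n=42$, where the right side exceeds $5$ and $21.8$ respectively. It holds in between because $(\log x)^2$ is concave for $x \geq e$.

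The table below covers the remaining degrees. In each row, $\binom{d+r}{r} \geq rn$ throughout the range, and the last column is evaluated at the left endpoint.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{range of } n & (r,d) & \binom{d+r}{r} & E(r,d) & \frac{25}{16}(\log n)^2\\ \hline
{[43,68]} & (2,15) & 136 & 22 & >22.1\\
{[69,121]} & (3,11) & 364 & 27.75 & >28\\
{[122,250]} & (4,10) & 1001 & 36 & >36.05\\
{[251,600]} & (5,10) & 3003 & <46.7 & >47.7\\
{[601,1608]} & (6,11) & 12376 & <62.6 & >63.9
\end{array}
\]
In every case $E(r,d) \leq \frac{25}{16}(\log n)^2$, as required.
\end{proof}

\section{Scope for improvement}\label{sec:scope}

We close with two refinements and some limitations. None of this is needed for the theorems above.

First, Theorem \ref{thm:flexible} implies a bound that is proposed in \cite[\S 5]{LOT} as a possible improvement. It contains the second part of \cite[Theorem 1.2]{LOT}, which makes the stronger assumption $\binom{d+r-1}{r-1}>rn$.

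\begin{corollary}
If $n,r \geq 2$ and $d \geq 1$ satisfy $\binom{d+r}{r} \geq rn$, then $N_n(X) \ll_{n,r,d} X^{dr}$.
\end{corollary}

\begin{proof}
If $d>r$, then $E(r,d) \leq dr$. If $d<r$, then $\binom{d+r}{d} \geq dn$, and we exchange $d$ and $r$. If $d=r$, then $\binom{2r}{r-1}=\frac{r}{r+1}\binom{2r}{r} \geq (r-1)n$, and we use $E(r-1,r+1) \leq r^2-1$.
\end{proof}

Second, the value $25/16$ was chosen to keep the table short. The same checks give $c=1.48$ if one takes $r=1$ for $6 \leq n \leq 38$, and then uses the following pairs on consecutive ranges of $n$.
\[
\begin{array}{c|cccccccc}
(r,d) & (2,13) & (3,9) & (2,19) & (3,12) & (3,15) & (4,13) & (5,13) & (9,9)\\ \hline
n \text{ up to} & 52 & 73 & 105 & 151 & 272 & 595 & 1713 & 5402
\end{array}
\]
For larger $n$ the choice $d=r$ has $r \geq 10$, and \eqref{eq:tail} suffices because $1.48(r-1.7)^2 \geq r^2+1$.

Finally, we have not made the implied constants explicit, as is done in \cite{Lee,LO}. For $r=2$, Theorem \ref{thm:flexible} gives the exponent $\frac83\sqrt n+O(1)$, which matches the first part of \cite[Theorem 1.2]{LOT} only up to the bounded term. In general, however, there is little to gain from a better choice of monomials. The proof of Lemma \ref{lem:separated} shows that the mean degree of our $rn$ traces exceeds that of any $rn$ distinct monomials in $r$ variables by at most $1$. Another choice could thus lower the exponent in our count by at most $r$, which is $O(\log n)$ in Theorem \ref{thm:main}.

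\end{document}
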